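\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\infl}{infl}
\DeclareMathOperator{\tp}{top}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\hC}{\widehat{\mathbf{C}}}
\newcommand{\Cr}{\mathbf{C}\{r\}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sI}{\mathsf{I}}
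\newcommand{\sM}{\mathsf{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\Dd}{\mathcal{D}^{\downarrow}}
\newcommand{\Du}{\mathcal{D}^{\uparrow}}
\newcommand{\la}{\lambda}
\newcommand{\sh}[1]{\langle #1\rangle}

\title{Koszul hulls, Koszul duality for non-Koszul categories,\\ and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We remove the Koszul hypothesis from the Koszul duality theorem of
Mazorchuk, Ovsienko and Stroppel, without passing to dg or
$A_\infty$-structures. We prove that every positively graded category $\bC$
is a full subcategory of an explicit Koszul category. It follows that the
derived category $\Dd(\bC)$ is equivalent to the category of complexes, with
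cohomology supported on a given set of objects, over an ordinary Koszul
category. The equivalence extends the quadratic duality functor. A smaller
construction, with $r+1$ copies of each object, works exactly when the simple
modules have regularity at most $r$; the case $r=0$ is the usual Koszul
duality. We also show that, in general, neither the support condition nor the
use of infinitely many objects can be avoided.
\end{abstract}

\tableofcontents

\section{Introduction}\label{s1}

This paper is about Koszul duality for positively graded categories which are
not Koszul. In \cite{MOS}, Mazorchuk, Ovsienko and Stroppel attach to every
positively graded category $\bC$ a quadratic dual $\bC^!$ and a pair of
adjoint functors between certain derived categories $\Dd(\bC)$ and
$\Du(\bC^!)$. Their Koszul duality theorem \cite[Theorem~30]{MOS}, which
extends \cite{BGS}, says that these functors are equivalences if and only if
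$\bC$ is Koszul. In general much is lost, because $\bC^!$ sees only the
morphisms of degree at most two. We show that the loss can always be repaired
by adding objects to $\bC^!$. The paper contains the following results:
\begin{itemize}
\item an embedding theorem: every positively graded category is, with its
given grading, a full subcategory of a Koszul positively graded category
(Theorem~\ref{thull}). We call such a category a \emph{Koszul hull};
\item a Koszul duality theorem for an arbitrary positively graded category
$\bC$ (Theorem~\ref{tmain}). There are a Koszul category $\bB$, containing
$\Lambda=\Ob(\bC)$ among its objects, and an equivalence
\[
\Dd(\bC)\cong\Du_\Lambda(\bB),
\]
where the index means that the cohomology vanishes outside $\Lambda$. The
category $\bC^!$ is the quotient of $\bB$ by the remaining objects, and the
quadratic duality functor of \cite{MOS} becomes inflation from $\bC^!$
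to~$\bB$;
\item for each $r\geq 0$, a list of conditions which are equivalent to the
bound $\reg\bC\leq r$ on the regularity of the simple modules
(Theorem~\ref{treg}). One of them is a duality as above, for a specific $\bB$
with $r+1$ objects for each object of $\bC$. For $r=0$ these are conditions
(a), (b), (d) and (e) of \cite[Theorem~30]{MOS};
\item two sharpness results. If $\bC$ has one object and is not Koszul, then
no choice of $\bB$ and of the functor allows one to drop the index $\Lambda$
(Theorem~\ref{trigid}). Further, $\bB$ may need infinitely many objects even
if $\bC$ is an algebra with two generators (Proposition~\ref{pinf}).
\end{itemize}
If $\bC$ has finitely many objects and is either finite-dimensional or of
finite regularity, then $\bB$ can be chosen with finitely many objects. We do
not decide whether this is possible for every finitely presented algebra.

There are two lines of earlier work. The first keeps an ordinary algebra or
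category on the dual side and assumes some form of Koszulity. It includes
\cite{MVS}, the duality relative to a tilting module in \cite{Ma}, the larger
categories of complexes in \cite{BHL}, and the recent bounded and ungraded
dualities in \cite{Bo1,Bo2}. The second needs no Koszulity, but the dual object
is a dg algebra, an $A_\infty$-algebra or a dg coalgebra, see
\cite[Section~10]{Ke}, \cite{LPWZ} and \cite{Po1}. Theorem~\ref{tmain} needs
no Koszulity and has an ordinary category, which is even Koszul, on the dual
side.

Several ingredients are known. Realizing an algebra as an idempotent
subalgebra of a better one goes back to Auslander \cite{Au} and to Dlab and
Ringel \cite{DR}. Our constructions start from homogenization by a central
variable, which is familiar from nonhomogeneous quadratic duality
(\cite[Chapter~5]{PP}, \cite{Po2}), and they are related to Backelin's theorem
on Veronese subalgebras \cite{Ba}. We prove Koszulity of the general hull by
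Priddy's method \cite{Pr}. That quadratic duality exchanges full subcategories
with quotients is \cite[Lemma~27 and Theorem~28]{MOS}, and the step from a
Koszul hull to the duality is a short deduction from \cite[Theorem~30]{MOS}.
The main new point is that Koszul hulls always exist, within the finiteness
conditions of \cite{MOS}.

\subsection*{An example of finite regularity}

Let $\bC=\Bbbk[y]$ with $y$ in degree two. Then $\bC^!=\Bbbk$. However, $\bC$
is the algebra of loops at $0$ in the path category of the quiver
$0\rightleftarrows 1$, and this category is Koszul. Its dual $\bB$ has the same
quiver, with both paths of length two equal to zero. The simple $\bB$-module at
$0$ has a periodic resolution, and its Ext-algebra is $\Bbbk[y]$. Complexes of
$\Bbbk[y]$-modules correspond to complexes of $\bB$-modules which are exact at
the vertex $1$. This is the case $r=1$ of Theorem~\ref{treg}.

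\subsection*{An example of infinite regularity}

The algebras $\Bbbk[x]/(x^n)$, $n\geq3$, with $x$ in degree one, all have the
same quadratic dual. For $n=3$, Corollary~\ref{cfd} gives a Koszul hull with
four objects. In it, the square of the loop $x$ is also equal to a product of
two new arrows, and the second of these, followed by $x$, is zero. So $x^3=0$
has become a consequence of quadratic relations. The general construction works
in the same way: a long path can be pushed away from the original objects until
a single arrow carries the whole product.

\subsubsection*{Guide to the paper}

Section~\ref{s2} fixes notation and states what we use from \cite{MOS}.
Sections~\ref{s3} and~\ref{s4} prove the main theorem. Sections~\ref{s5}
and~\ref{s6} are independent of each other, and Section~\ref{s7} lists some
special cases.

\section{Preliminaries}\label{s2}

We work over an arbitrary field $\Bbbk$ and follow the conventions of
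\cite{MOS}. All categories and functors are $\Bbbk$-linear.

\subsection{Positively graded categories and their modules}

\begin{definition}
A small $\Z$-graded category $\bC$ is \emph{positively graded} if
\begin{enumerate}[({C}-i)]
\item $\bC_n(\la,\mu)=0$ for $n<0$;
\item $\bC_0(\la,\la)=\Bbbk e_\la$, where $e_\la\neq0$ is the identity, and
$\bC_0(\la,\mu)=0$ for $\la\neq\mu$;
\item all spaces $\bC_n(\la,\mu)$ are finite-dimensional;
\item for given $\la$ and $n$, only finitely many $\mu$ have
$\bC_n(\la,\mu)\neq0$ or $\bC_n(\mu,\la)\neq0$.
\end{enumerate}
\end{definition}

A \emph{module} is a degree-preserving covariant functor from $\bC$ to graded
vector spaces with finite-dimensional components. We write
$\sP(\la)=\bC(\la,{}_-)$, $\sL(\la)$ for its simple top and $\sI(\la)$ for the
injective hull of $\sL(\la)$, adding the category as an index when necessary.
The shifts are $\sM\sh{j}_n=\sM_{n+j}$ for the \emph{degree} and
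$\cX[i]^p=\cX^{p+i}$ for the \emph{position} in a complex. By $\Dd(\bC)$ and
$\Du(\bC)$ we denote the derived categories of complexes which, for some $N$,
satisfy respectively
\begin{align}
\cX^i_j&=0\quad\text{whenever } i>N \text{ or } i+j<-N,\label{down}\\
\cX^i_j&=0\quad\text{whenever } i<-N \text{ or } i+j>N.\label{up}
\end{align}
For $\Lambda\subset\Ob(\bC)$, let $\Du_\Lambda(\bC)\subset\Du(\bC)$ be the full
subcategory of complexes whose cohomology vanishes at all objects outside
$\Lambda$. Let ${}_\Lambda\bC$ be the quotient of $\bC$ by the ideal generated
by the identities of these objects.

\subsection{Complexes of free modules}

Let $\bC_+$ be the part of positive degree. Tensor products with $\bC$ or
$\bC_+$ are taken over $\bC_0$. A module is \emph{bounded below} if it
vanishes below some degree which does not depend on the object. A module is
\emph{free} if it has the form
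$\bC\otimes V=\bigoplus_\la\sP(\la)\otimes_\Bbbk V(\la)$ for a $\bC_0$-module
$V$ which is bounded below. Its components are finite-dimensional by (C-iii)
and (C-iv). We put $\tp\cX=\cX/\bC_+\cX$, and we call a complex of free modules
\emph{minimal} if its top has zero differential. The following is standard.

\begin{lemma}\label{lfree}
A complex satisfying \eqref{down} has a resolution by a minimal complex of free
modules satisfying \eqref{down} with the same $N$. Dually, a complex satisfying
\eqref{up} has an injective coresolution satisfying \eqref{up} with the
same~$N$.
\end{lemma}

\begin{proof}
The bar resolution of $\cX$ has the summand
$\bC\otimes\bC_+^{\otimes p}\otimes\cX^q$ in position $i=q-p$. Only
$p\leq N-i$ contribute to this position, and the summand vanishes in degrees
below $p-q-N=-i-N$. So we may assume that $\cX^i=\bC\otimes V^i$ for all $i$.

Let $\bar d$ be the differential of $\tp\cX=V$, and write
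$V^i=U^i\oplus W^i\oplus\bar dW^{i-1}$, where
$U^i\oplus\bar dW^{i-1}=\ker\bar d$. By the graded Nakayama lemma, $\cX^i$ is
free on $U^i\oplus W^i\oplus dW^{i-1}$. Hence the $W^i$ generate a contractible,
termwise split subcomplex. The quotient is minimal and homotopy equivalent to
$\cX$. The second claim follows by taking graded duals.
\end{proof}

As usual, morphisms in the derived category out of such a resolution, or into
such a coresolution, are homotopy classes of chain maps. In particular, if
$\cX$ is minimal, then
\begin{equation}\label{top}
\Hom(\cX,\sL(\la)\sh{j}[i])\cong\big((\tp\cX)^{-i}(\la)_{-j}\big)^*.
\end{equation}

For a module $\sM$ which is bounded below we write $\reg\sM\leq c$ if, for all
$i$, the term in position $-i$ of its minimal resolution is generated in
degrees at most $i+c$. We write $\reg\bC\leq c$ if $\reg\sL(\la)\leq c$ for
all $\la$. The category $\bC$ is \emph{Koszul} if $\reg\bC\leq0$, that is, if
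the minimal resolutions of all $\sL(\la)$ are linear. Koszul categories are
always understood to be positively graded.

\subsection{The quadratic duality functors}

The quadratic dual $\bC^!$ has the same objects as $\bC$. It is generated by
the spaces $\bC^!_1(\la,\mu)=\bC_1(\mu,\la)^*$, and its relations are the image
of the map dual to the composition $\bC_1\otimes_{\bC_0}\bC_1\to\bC_2$. We need
the following results of \cite[Theorems~12, 22 and~30, Proposition~21]{MOS}.

\begin{theorem}[\cite{MOS}]\label{tmos}
For every positively graded category $\bC$ there is a triangulated functor
$\rK_\bC:\Dd(\bC)\to\Du(\bC^!)$ with a left adjoint $\rK'_\bC$, such that:
\begin{enumerate}[(i)]
\item both functors transform the shift $\sh{j}[i]$ into $\sh{-j}[i+j]$;
\item $\rK_\bC\sL_\bC(\la)\cong\sI_{\bC^!}(\la)$ and
$\rK'_\bC\sL_{\bC^!}(\la)\cong\sP_\bC(\la)$;
\item $\rK'_\bC\cY$ is the complex of free modules with terms
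\begin{equation}\label{formula}
(\rK'_\bC\cY)^p=\bigoplus_{i+j=p}\ \bigoplus_\la
\sP_\bC(\la)\sh{j}\otimes_\Bbbk\cY^i(\la)_j,
\end{equation}
whose differential is, up to signs, the sum of the differential of $\cY$ and of
$\sum a\otimes a^*$, where $a$ runs through a basis of $\bC_1$;
\item the two functors are mutually inverse equivalences if and only if $\bC$
is Koszul.
\end{enumerate}
\end{theorem}

\section{Koszul hulls}\label{s3}

\begin{definition}
A \emph{Koszul hull} of a positively graded category $\bC$ is a Koszul category
which contains $\bC$ as a full graded subcategory.
\end{definition}

\subsection{A criterion for Koszulity}

Let $\bH$ be positively graded. Choose a basis of each $\bH_1(x,x')$ and call
its elements \emph{arrows}. We list the arrows of a path in the order in which
they are traversed. Suppose that some paths of length two are declared
\emph{normal}, and call a path normal if all its subpaths of length two are
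normal. The next lemma is Priddy's criterion \cite{Pr}. We include the proof
because our quivers are infinite.

\begin{lemma}\label{lpbw}
Assume that the arrows with any given source are totally ordered, and that
\begin{enumerate}[(a)]
\item for $n\geq1$, the normal paths of length $n$ from $x$ to $x'$ form a
basis of $\bH_n(x,x')$;
\item every path $(\alpha,\beta)$ which is not normal equals a linear
combination of normal paths $(\alpha',\beta')$ with $\alpha'<\alpha$.
\end{enumerate}
Then $\bH$ is Koszul.
\end{lemma}

\begin{proof}
Fix $x$, $x'$ and $n\geq 1$. There are finitely many paths of length $n$ from
$x$ to $x'$, and we order them lexicographically. By repeated use of (b), a path
which is not normal is a linear combination of smaller normal paths.

The top of the bar resolution of $\sL(x)$, at the object $x'$ and in degree
$n$, has terms $(\bH_+^{\otimes p})_n(x,x')$. We must show that it has homology
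only for $p=n$. By (a), it has a basis of paths $w$ of length $n$ cut into $p$
nonempty normal pieces. Let $S(w)\subset\{1,\dots,n-1\}$ be the set of places
where two consecutive arrows of $w$ form a normal path. Cuts are compulsory
outside $S(w)$ and optional in $S(w)$.

The differential removes one cut at a time. Removing a cut in $S(w)$ does not
change $w$, while removing any other cut produces only smaller paths. So the
complex has a finite filtration whose factor at $w$ has a basis indexed by the
subsets of $S(w)$. If there is some $s\in S(w)$, then this factor is the cone of
the isomorphism which removes the cut $s$, and it is acyclic. If $S(w)$ is
empty, then the factor lies at $p=n$.
\end{proof}

\subsection{The category $\hC$}

Let $\bC$ be any positively graded category. The objects of $\hC$ are the
triples
\[
(\la,m,h),\qquad \la\in\Ob(\bC),\quad m,h\in\Z,\quad |m|\leq h.
\]
We call $h$ the \emph{height}. In degree zero $\hC$ has only the multiples of
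the identities. For $n\geq1$ we put
\begin{equation}\label{hull}
\hC_n\big((\la,m,h),(\la',m',h')\big)=
\begin{cases}
\bC_{n+m'-m}(\la,\la'),&\text{if } |h'-h|\leq n,\\
0,&\text{otherwise.}
\end{cases}
\end{equation}
Composition is that of $\bC$. It is well defined and associative, since the
index $n+m'-m$ is additive and the condition on heights is preserved by the
triangle inequality. The coordinate $m$ allows a morphism of $\bC$ of any degree
to occur in degree one. The height is needed for (C-iv).

\begin{theorem}[Existence of Koszul hulls]\label{thull}
For every positively graded category $\bC$, the category $\hC$ is positively
graded and Koszul. Its full subcategory on the objects $(\la,0,0)$ is $\bC$.
\end{theorem}

\begin{proof}
The last claim and (C-i)--(C-iii) are clear from \eqref{hull}. Fix an object
$(\la,m,h)$ and a degree $n$. If there is a nonzero morphism of degree $n$
between it and $(\la',m',h')$, in either direction, then $|m'|\leq h'\leq h+n$.
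This leaves finitely many $(m',h')$, and for each of them finitely many $\la'$.
So (C-iv) holds. It remains to check the hypotheses of Lemma~\ref{lpbw}.

Choose bases of all $\bC_j(\la,\la')$, using the $e_\la$ in degree zero. An
arrow $(\la,m,h)\to(\la',m',h')$ of $\hC$ is then given by its \emph{label}, a
basis element of $\bC_{1+m'-m}(\la,\la')$. Call the arrow \emph{rising},
\emph{flat} or \emph{falling} if $h'-h$ is $1$, $0$ or $-1$ respectively. Call it
\emph{blank} if its label is an identity; then $\la'=\la$ and $m'=m-1$. The
inequality $|m|\leq h$ implies $|m\pm1|\leq h+1$. Hence every object is the
source of exactly one blank rising arrow and the target of exactly one blank
falling arrow:
\[
u:(\la,m,h)\to(\la,m-1,h+1),\qquad d:(\la,m+1,h+1)\to(\la,m,h).
\]
We declare $(\alpha,\beta)$ to be normal if $\alpha=u$, or if $\alpha$ is not
rising and $\beta=d$. The normal paths of length $n\geq 1$ are then exactly the
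paths
\begin{equation}\label{normal}
(\underbrace{u,\dots,u}_{a},\gamma,\underbrace{d,\dots,d}_{b}),
\qquad a+b=n-1,
\end{equation}
where $\gamma$ is any arrow, and $b=0$ if $\gamma$ is rising.

\emph{Condition (a).} Fix $x=(\la,m,h)$, $x'=(\la',m',h')$ and $n\geq1$. If
$|h'-h|>n$, then there are no paths and no morphisms, so let $|h'-h|\leq n$. If
$\gamma$ changes the height by $\varepsilon$, then a path \eqref{normal} from
$x$ to $x'$ satisfies $2a=n-1+h'-h-\varepsilon$. For $h'-h=n$ we must have
$\varepsilon=1$ and $a=n-1$. For $h'-h<n$ we must have
$\varepsilon\in\{0,-1\}$. Then $\varepsilon$ is determined by parity, and
\[
a=\lfloor(n+h'-h)/2\rfloor\in\{0,\dots,n-1\}.
\]
In both cases there is exactly one solution $(a,\varepsilon,b)$. So the normal
paths correspond to the arrows
\[
\gamma:(\la,m-a,h+a)\to(\la',m'+b,h'+b).
\]
Their labels form the chosen basis of
$\bC_{1+m'+b-m+a}(\la,\la')=\bC_{n+m'-m}(\la,\la')$. The product of the path
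\eqref{normal} is the label of $\gamma$, so (a) holds.

\emph{Condition (b).} Order the arrows with a given source as follows. The
smallest is $u$. Among the others, an arrow with a higher target is smaller.
For equal heights, an arrow whose label has larger degree is smaller. Remaining
ties are broken arbitrarily.

Let $(\alpha,\beta)$ be a path which is not normal, so that $\alpha\neq u$, and
let $\delta$ be its total change of height. Let $(\alpha',\beta')$ be any normal
path with the same ends. By (a), it is enough to show that $\alpha'<\alpha$. If
$\delta\geq0$, then $a=1$ above, so $\alpha'=u<\alpha$. If $\delta<0$, then
$a=0$ and $\beta'=d$, and there are two cases.
\begin{itemize}
\item The arrow $\beta$ is flat. Then $\alpha$ is falling and $\alpha'$ is flat,
so $\alpha'<\alpha$.
\item The arrow $\beta$ is falling. Then $\alpha$ is not rising, and hence
$\beta$ is not blank. The targets of $\alpha$ and $\alpha'$ have the same
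height. The degree of the label of $\alpha'$ is the sum of the degrees of the
labels of $\alpha$ and $\beta$. So again $\alpha'<\alpha$.
\end{itemize}
This proves (b), and the theorem follows.
\end{proof}

\begin{corollary}\label{cfd}
Assume that $\bC_n=0$ for $n>2N+1$, where $N\geq0$. Then the quotient $\bH$ of
$\hC$ by the objects of height greater than $N$ is a Koszul hull of $\bC$. It has
$(N+1)^2$ objects for each object of $\bC$, and $\bH_n=0$ for $n>2N+1$.
\end{corollary}

\begin{proof}
A path of length $n$ between objects $x$, $x'$ of heights $h$, $h'$ reaches
height at most $\lfloor(n+h+h')/2\rfloor$, and the normal paths attain this
value. Since $\hC$ is generated by its arrows, $\bH_n(x,x')=\hC_n(x,x')$ if
$n+h+h'\leq 2N+1$, and $\bH_n(x,x')=0$ otherwise. So $\bH$ contains $\bC$ as a
full subcategory, and the normal paths of height at most $N$ form a basis of
$\bH_+$. Condition (b) of Lemma~\ref{lpbw} passes to the quotient.
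\end{proof}

\section{Koszul duality for positively graded categories}\label{s4}

\subsection{Induction from a full subcategory}

Let $\bH$ be positively graded and let $\bC$ be its full subcategory on a set
$\Lambda$ of objects. Restriction is exact and gives a functor
$\res:\Dd(\bH)\to\Dd(\bC)$. If $V$ is supported on $\Lambda$, then
$\res(\bH\otimes V)=\bC\otimes V$, and for every $\bH$-module $\sM$ we have
\[
\Hom_\bH(\bH\otimes V,\sM)=\Hom_\bC(\bC\otimes V,\res\sM).
\]
So $\bC\otimes V\mapsto\bH\otimes V$ is a fully faithful functor on free
modules. By Lemma~\ref{lfree} it defines a fully faithful triangulated functor
$\ind:\Dd(\bC)\to\Dd(\bH)$. This functor is left adjoint to $\res$, and
$\res\,\ind\cong\mathrm{ID}$.

\begin{lemma}\label{lind}
For $\cY\in\Du(\bH^!)$, the object $\rK'_\bH\cY$ lies in the essential image of
$\ind$ if and only if $\cY\in\Du_\Lambda(\bH^!)$.
\end{lemma}

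\begin{proof}
Let $\cX\in\Dd(\bH)$ be a complex of free modules. The cohomology of $\tp\cX$
is invariant under homotopy equivalence, and it is the top of the minimal
resolution of $\cX$. Hence $\cX$ lies in the essential image of $\ind$ if and
only if this cohomology is supported on $\Lambda$. By
Theorem~\ref{tmos}(iii), the complex $\tp\rK'_\bH\cY$ is $\cY$, up to regrading
and signs.
\end{proof}

\subsection{The main theorem}

\begin{theorem}[Koszul duality without the Koszul hypothesis]\label{tmain}
Let $\bC$ be any positively graded category and $\Lambda=\Ob(\bC)$. There are a
Koszul category $\bB$ with $\Lambda\subset\Ob(\bB)$, and a triangulated functor
$\rF:\Dd(\bC)\to\Du(\bB)$ with a right adjoint $\rT$, such that:
\begin{enumerate}[(i)]
\item $\rF$ and $\rT$ restrict to mutually inverse equivalences
$\Dd(\bC)\cong\Du_\Lambda(\bB)$;
\item both functors transform the shift $\sh{j}[i]$ into $\sh{-j}[i+j]$;
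\item $\rF\sP_\bC(\la)\cong\sL_\bB(\la)$ and $\rT\sI_\bB(\la)\cong\sL_\bC(\la)$
for all $\la\in\Lambda$;
\item ${}_\Lambda\bB\cong\bC^!$, and the inflation
$\infl:\Du(\bC^!)\to\Du_\Lambda(\bB)$ satisfies $\rT\,\infl\cong\rK'_\bC$.
\end{enumerate}
One can take $\bB=\bH^!$, $\rF=\rK_\bH\ind$ and $\rT=\res\rK'_\bH$ for any
Koszul hull $\bH$ of $\bC$.
\end{theorem}

\begin{proof}
A Koszul hull $\bH$ exists by Theorem~\ref{thull}. By Theorem~\ref{tmos}, the
functors $\rK_\bH$ and $\rK'_\bH$ are mutually inverse, with
$\rK_\bH\sP_\bH(x)\cong\sL_\bB(x)$ and $\rK'_\bH\sI_\bB(x)\cong\sL_\bH(x)$. This
gives the adjunction, (ii) and (iii). It also gives
\begin{equation}\label{ext}
\Ext^i_\bB(\sL_\bB(x'),\sL_\bB(x)\sh{-j})\cong
\Hom(\sP_\bH(x'),\sP_\bH(x)\sh{j}[i-j])=
\begin{cases}\bH_j(x,x'),&i=j,\\0,&i\neq j.\end{cases}
\end{equation}
So $\bB$ is Koszul. By Lemma~\ref{lind}, the equivalence $\rK'_\bH$ identifies
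$\Du_\Lambda(\bB)$ with the essential image of $\ind$, and on this image $\res$
is inverse to $\ind$. This proves (i).

Let $\la,\mu\in\Lambda$. Each linear form $\varphi$ on
$\bH_2(\la,\mu)=\bC_2(\la,\mu)$ gives the relation
$\sum\varphi(\beta\alpha)\,\alpha^*\beta^*=0$ of $\bB$, where the sum is over
all paths $(\alpha,\beta)$ from $\la$ to $\mu$ in $\bH$. In ${}_\Lambda\bB$ only
the paths with middle object in $\Lambda$ survive, and we obtain the defining
relations of $\bC^!$. Thus ${}_\Lambda\bB\cong\bC^!$, as in
\cite[Lemma~27]{MOS}. Finally, the terms of $\infl\cY$ vanish outside $\Lambda$.
So Theorem~\ref{tmos}(iii) gives $\rK'_\bH\infl\cY=\ind\rK'_\bC\cY$, and applying
$\res$ proves (iv).
\end{proof}

\begin{remark}
Since $\rT$ has a fully faithful left adjoint, it also identifies $\Dd(\bC)$
with the Verdier quotient of $\Du(\bB)$ by the kernel of $\rT$. In this form the
duality sends $\sL_\bC(\la)$ to the injective module $\sI_\bB(\la)$.
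\end{remark}

Together with Theorem~\ref{tmos}(iv), the theorem shows what Koszulity of $\bC$
means on the dual side.

\begin{corollary}
The category $\bC$ is Koszul if and only if
$\infl:\Du({}_\Lambda\bB)\to\Du_\Lambda(\bB)$ is an equivalence.
\end{corollary}

\section{Categories of finite regularity}\label{s5}

We now drop the height and bound the coordinate $m$ instead. Fix $r\geq0$. The
category $\Cr$ has objects $(\la,m)$, where $\la\in\Ob(\bC)$ and
$0\leq m\leq r$. In degree zero it has only the multiples of the identities, and
\[
\Cr_n\big((\la,m),(\la',m')\big)=\bC_{n+m'-m}(\la,\la')\qquad\text{for }n\geq1.
\]
With the composition of $\bC$, this is a positively graded category, and
$\bC\{0\}=\bC$. We identify $\bC$ with the full subcategory on the set $\Lambda$
of all $(\la,0)$, and put
\[
\rT_r=\res\rK'_{\Cr}:\ \Du(\Cr^!)\to\Dd(\bC).
\]
The definition of $\Cr$ gives
\begin{equation}\label{resP}
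\res\sP_{\Cr}(\la,m)=\sP_\bC(\la)\sh{-m}.
\end{equation}
So $\rT_r$ sends a module to a complex of free $\bC$-modules with $r+1$ linear
strands, while $\rT_0=\rK'_\bC$ sends a module to a linear complex.

\subsection{Regularity and linear resolutions}

For a $\bC$-module $\sM$ define the $\Cr$-module $\widetilde\sM$ by
$\widetilde\sM(\la,m)_q=\sM(\la)_{q+m}$, with the action inherited from $\sM$.
An index ${\geq n}$ denotes the submodule of elements of degree at least $n$.

\begin{lemma}\label{lreg}
Let $\sM$ be a $\bC$-module which vanishes in degrees below $n$. Then
$\reg\sM\leq n+r$ if and only if $\reg\,(\widetilde\sM)_{\geq n}\leq n$.
\end{lemma}

\begin{proof}
Consider the free modules
\[
\mathsf{E}=\bigoplus_{(\la,m)}\sP_\bC(\la)\sh{-n-m}\otimes_\Bbbk\sM(\la)_{n+m},
\qquad
\mathsf{Q}=\bigoplus_{(\la,m)}\sP_{\Cr}(\la,m)\sh{-n}\otimes_\Bbbk\sM(\la)_{n+m},
\]
and the action maps $\pi:\mathsf{E}\to\sM$ and
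$\rho:\mathsf{Q}\to(\widetilde\sM)_{\geq n}$. Both maps are bijective in degree
$n$. For $q>n$ we have
\[
\mathsf{Q}(\mu,m')_q=\bigoplus_{(\la,m)}
\bC_{q-n+m'-m}(\la,\mu)\otimes_\Bbbk\sM(\la)_{n+m}=\mathsf{E}(\mu)_{q+m'},
\]
and under this identification $\rho$ is $\pi$. The numbers $q+m'$ run through
all integers greater than $n$. Hence $\rho$ is surjective if and only if $\pi$ is
surjective. In other words, $(\widetilde\sM)_{\geq n}$ is generated in degree
$n$ if and only if $\sM$ is generated in degrees at most $n+r$.

Suppose that this is the case, and put $\sM'=\ker\pi$. Then $\sM'$ vanishes in
degrees below $n+1$, and $\rho$ is a projective cover with kernel
$(\widetilde{\sM'})_{\geq n+1}$. Moreover, $\sM'$ is the direct sum of the first
syzygy of $\sM$ and a free module generated in degrees at most $n+r$.

For $s\geq0$ consider the following two conditions:
\begin{itemize}
\item for $0\leq i\leq s$, the term in position $-i$ of the minimal resolution
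of $\sM$ is generated in degrees at most $n+r+i$;
\item for $0\leq i\leq s$, the term in position $-i$ of the minimal resolution
of $(\widetilde\sM)_{\geq n}$ is generated in degree $n+i$.
\end{itemize}
They are equivalent for $s=0$. For $s>0$, each of them holds for $(\sM,n,s)$ if
and only if it holds for $(\sM,n,0)$ and for $(\sM',n+1,s-1)$. The lemma follows
by induction on $s$.
\end{proof}

\subsection{The duality theorem for regularity $r$}

\begin{theorem}\label{treg}
For a positively graded category $\bC$ and $r\geq0$, the following are
equivalent:
\begin{enumerate}[(a)]
\item $\reg\bC\leq r$.
\item $\Cr$ is Koszul.
\item $\rT_r$ restricts to an equivalence $\Du_\Lambda(\Cr^!)\to\Dd(\bC)$.
\item $\rT_r\,\sI_{\Cr^!}(\la,0)\cong\sL_\bC(\la)$ for all $\la\in\Ob(\bC)$.
\item $\rT_r:\Du(\Cr^!)\to\Dd(\bC)$ is dense.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Leftrightarrow$(b). The radical of $\sP_{\Cr}(\la,m)$ is
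$(\widetilde\sM)_{\geq1}$, where $\sM=(\sP_\bC(\la)\sh{-m})_{\geq1}$. By
Lemma~\ref{lreg}, the simple module at $(\la,m)$ has a linear resolution if and
only if $\reg\sM\leq r+1$. For $m\geq1$ this always holds, as $\sM$ is free on a
generator of degree $m\leq r$. For $m=0$ the module $\sM$ is the first syzygy of
$\sL_\bC(\la)$, and the condition becomes $\reg\sL_\bC(\la)\leq r$.

(b)$\Rightarrow$(c) and (b)$\Rightarrow$(d) follow from Theorem~\ref{tmain},
applied to the hull $\Cr$. The implication (c)$\Rightarrow$(e) is trivial.

(d)$\Rightarrow$(a) and (e)$\Rightarrow$(a). In both cases each
$\sL=\sL_\bC(\la)$ lies in the essential image of $\rT_r$. The functor
$\sM\mapsto\widetilde\sM$ is right adjoint to $\res$. Indeed, the counit is the
identity, and the unit $\mathsf{N}(\mu,m)_q\to\mathsf{N}(\mu,0)_{q+m}$ is the
action of $e_\mu$, viewed as a morphism $(\mu,m)\to(\mu,0)$ of degree $m$. Both
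functors are exact and preserve \eqref{down}, with a change of $N$. Hence $\rT_r$
has the right adjoint $\rG\cX=\rK_{\Cr}\widetilde\cX$. By the triangle identity,
the counit $\rT_r\rG\sL\to\sL$ is a split epimorphism.

The module $\widetilde\sL$ has the composition factors
$\sL_{\Cr}(\la,m)\sh{m}$ for $0\leq m\leq r$. The functor $\rK_{\Cr}$ sends them
to $\sI_{\Cr^!}(\la,m)\sh{-m}[m]$. So $\rG\sL$ has no cohomology in positive
positions, and after truncation it is represented by a complex $\cY$ with
$\cY^i=0$ for $i>0$. By \eqref{formula} and \eqref{resP}, the term of
$\rT_r\cY$ in position $p$ has generators only in degrees of the form $m+i-p$,
with $m\leq r$ and $i\leq0$. Therefore
\[
\Hom(\rT_r\cY,\sL_\bC(\mu)\sh{-j}[s])=0\qquad\text{for } j>s+r.
\]
The same holds for the direct summand $\sL$, and \eqref{top} gives
$\reg\sL\leq r$.
\end{proof}

\section{Sharpness of the main theorem}\label{s6}

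\subsection{The support condition}

One might hope to replace $\Du_\Lambda(\bB)$ by the whole of $\Du(\bB)$, for a
better choice of $\bB$. The next theorem rules this out. For algebras it also
strengthens the ``only if'' part of Theorem~\ref{tmos}(iv), since neither the
dual category nor the functor is prescribed.

\begin{theorem}\label{trigid}
Let $\bC$ and $\bB$ be positively graded categories, where $\bC$ has one
object. If there is a triangulated equivalence $\Phi:\Dd(\bC)\to\Du(\bB)$ with
$\Phi(\cX\sh{1})\cong(\Phi\cX)\sh{-1}[1]$ for all $\cX$, then $\bC$ is Koszul
and $\bB$ has one object.
\end{theorem}

\begin{proof}
Write $\sP$ and $\sL$ for the indecomposable projective and the simple
$\bC$-module. For $\mu\in\Ob(\bB)$ choose a minimal complex $\cE_\mu$ of free
modules with $\Phi\cE_\mu\cong\sL_\bB(\mu)$. Then
\[
\Hom(\cE_\mu,\sL\sh{j}[i])\cong\Hom(\sL_\bB(\mu),(\Phi\sL)\sh{-j}[i+j]).
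\]
Take $N$ such that $\cE_\mu$ satisfies \eqref{down} and an injective
coresolution of $\Phi\sL$ satisfies \eqref{up}. The left side vanishes unless
$i\geq-N$ and $i+j\leq N$. The right side vanishes unless $i+j\geq-N$ and
$i\leq N$. Only finitely many $(i,j)$ remain. By \eqref{top}, $\cE_\mu$ is a
bounded complex of finitely generated free modules. Let $a_\mu\leq b_\mu$ be the
smallest and the largest degree of its generators.

Put $j=a_\nu-b_\mu$. A module map from a term of $\cE_\mu$ to a term of
$\cE_\nu\sh{j}$ kills the generators of degree less than $b_\mu$. It sends those
of degree $b_\mu$ into the span of the generators of $\cE_\nu$ of degree
$a_\nu$. By minimality, its composition with either differential is zero. Hence
\begin{equation}\label{count}
\sum_i\dim\Hom(\cE_\mu,\cE_\nu\sh{j}[i])=
\dim(\tp\cE_\mu)_{b_\mu}\cdot\dim(\tp\cE_\nu)_{a_\nu}>0,
\end{equation}
where the dimensions on the right are summed over all positions. Applying
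$\Phi$, we see that the left side equals
$\sum_p\dim\Ext^p_\bB(\sL_\bB(\mu),\sL_\bB(\nu)\sh{-j})$. Since $\bB$ is
positively graded, this sum is $0$ for $j<0$ and $\delta_{\mu\nu}$ for $j=0$.
Thus $a_\nu\geq b_\mu$ for all $\mu$ and $\nu$, so all the numbers $a_\mu$ and
$b_\mu$ coincide. Now \eqref{count} shows that $\bB$ has a single object $\mu$
and that $\cE_\mu$ has a single generator. After composing $\Phi$ with a shift,
we may assume that $\Phi\sP\cong\sL_\bB(\mu)$.

Choose $\cX$ with $\Phi\cX\cong\sI_\bB(\mu)$. Its cohomology in position $i$ and
degree $j$ is
\[
\Hom(\sP,\cX\sh{j}[i])\cong\Hom(\sL_\bB(\mu),\sI_\bB(\mu)\sh{-j}[i+j]).
\]
This is $\Bbbk$ for $i=j=0$ and zero otherwise, so $\cX\cong\sL$. It follows
that
\[
\Ext^i_\bC(\sL,\sL\sh{-j})\cong\Hom(\sI_\bB(\mu),\sI_\bB(\mu)\sh{j}[i-j])
\]
vanishes for $i\neq j$. Hence $\bC$ is Koszul.
\end{proof}

\begin{remark}
The assumption on the number of objects of $\bC$ is needed. Let $\bC$ be given
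by the quiver $0\to1\to2\to3$, with the path of length three equal to zero. It
is not Koszul. A complex of graded modules is a family $(\cX_a)_{a\in\Z}$ of
complexes of ungraded modules, where $\cX_a$ has the vertex $v$ in degree
$a+v$. The formula $(\Phi\cX)_a=\cX_{-a}[a]$ defines an equivalence
$\Dd(\bC)\to\Du(\bC)$ which transforms $\sh{1}$ into $\sh{-1}[1]$.
\end{remark}

\subsection{The number of objects}

\begin{proposition}\label{pinf}
There is a positively graded category $\bC$ with one object, generated by two
elements of degree one, such that every $\bB$ as in Theorem~\ref{tmain} has
infinitely many objects.
\end{proposition}

\begin{proof}
Let $\la$ be the object of $\bC$. By Theorem~\ref{tmain}(i)--(iii) we have
$\bC_n\cong\Ext^n_\bB(\sL_\bB(\la),\sL_\bB(\la)\sh{-n})$. Since $\bB$ is Koszul,
Theorem~\ref{tmos} identifies this space with
$\Hom(\sI_{\bB^!}(\la),\sI_{\bB^!}(\la)\sh{n})\cong\bB^!_n(\la,\la)$.

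If $\bB$ has finitely many objects, then $\bB^!$ is given by a finite quiver with
finitely many relations. Their coefficients lie in a field which is finitely
generated over the prime field. Such fields are countable, there are countably
many of them up to isomorphism, and dimensions do not change under field
extension. So only countably many sequences $(\dim\bC_n)_{n\geq0}$ can occur.

On the other hand, the uncountably many algebras
$\Bbbk\langle x,y\rangle/(yx^sy: s\in S)$, where $S\subset\Z_{\geq0}$, give
pairwise different sequences. Indeed, if $s$ is the smallest number lying in
exactly one of two such sets, then the dimensions in degree $s+2$ differ by one.
\end{proof}

\section{Applications}\label{s7}

\subsection{Perfect complexes}

For any $\bC$, the functor $\rF$ matches the triangulated subcategories
generated by the $\sP_\bC(\la)\sh{j}$ and by the $\sL_\bB(\la)\sh{j}$, where
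$\la\in\Lambda$ and $j\in\Z$. So the homotopy category of bounded complexes of
finitely generated projective $\bC$-modules is equivalent to the subcategory of
$\Du_\Lambda(\bB)$ of complexes with finite-dimensional total cohomology. By
\eqref{ext}, the morphism spaces of $\bC$ are the Ext-spaces between the simple
$\bB$-modules indexed by~$\Lambda$.

\subsection{Duals with finitely many objects}

Let $\bC$ have finitely many objects. If $\bC$ is finite-dimensional, then by
Corollary~\ref{cfd} and \eqref{ext} we can take for $\bB$ a finitely generated
Koszul algebra of finite global dimension.

If instead the simple modules have finite resolutions by finitely generated free
modules, then $\bC$ has finite regularity. So Theorem~\ref{treg} gives a duality
with the finitely generated Koszul algebra $\Cr^!$ for large $r$. For example,
the resolution of the simple module over a cubic Artin--Schelter regular algebra
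of dimension three has generators in degrees $0,1,3,4$. Here $r=1$ works, and the
dual has two objects. By Theorem~\ref{trigid}, one object is not enough.

\subsection{Commutative algebras}

Let $\mathsf{A}$ be a commutative graded algebra with $\mathsf{A}_0=\Bbbk$,
generated by finitely many elements of degree one, and let $t$ be a new variable
of degree one. By Backelin's theorem \cite{Ba}, the Veronese algebra
$\mathsf{R}=\bigoplus_{n\geq0}\mathsf{A}[t]_{nd}$ is Koszul for large $d$. Give
$\mathsf{A}_jt^{nd-j}\subset\mathsf{R}_n$ the \emph{weight} $j-n$. Let $\bH$ be
the category with objects $m\in\Z$, in which $\bH_n(m,m')$ is the part of
$\mathsf{R}_n$ of weight $m'-m$.

The category $\bH$ is positively graded, and $\bH(0,0)=\mathsf{A}$. Its modules
are the bigraded $\mathsf{R}$-modules with finite-dimensional components. The
minimal resolution of $\Bbbk$ over $\mathsf{R}$ is bigraded, so $\bH$ is a Koszul
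hull of $\mathsf{A}$. By Theorem~\ref{tmain}, $\Dd(\mathsf{A})$ is equivalent to
the derived category of those complexes of bigraded $\mathsf{R}^!$-modules which
satisfy \eqref{up} and have cohomology only in weight zero. Thus every such
$\mathsf{A}$, Koszul or not, has a duality with a finitely generated Koszul
algebra carrying one additional grading.

\begin{thebibliography}{LPWZ}
\bibitem[Au]{Au} M.~Auslander, {\em Representation dimension of Artin algebras},
Queen Mary College Mathematics Notes, London, 1971.
\bibitem[Ba]{Ba} J.~Backelin, {\em On the rates of growth of the homologies of
Veronese subrings}, Lecture Notes in Math. {\bf 1183} (1986), 79--100.
\bibitem[BGS]{BGS} A.~Beilinson, V.~Ginzburg, W.~Soergel, {\em Koszul duality
patterns in representation theory}, J. Amer. Math. Soc. {\bf 9} (1996), 473--527.
\bibitem[Bo1]{Bo1} A.~M.~Bouhada, {\em A non-graded Koszul duality and its
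applications}, arXiv:2604.16805.
\bibitem[Bo2]{Bo2} A.~M.~Bouhada, {\em Koszul duality for coherent sheaves},
arXiv:2607.14299.
\bibitem[BHL]{BHL} A.~Bouhada, M.~Huang, S.~Liu, {\em Koszul duality for
non-graded derived categories}, arXiv:1908.06153.
\bibitem[DR]{DR} V.~Dlab, C.~M.~Ringel, {\em Every semiprimary ring is the
endomorphism ring of a projective module over a quasi-hereditary ring}, Proc.
Amer. Math. Soc. {\bf 107} (1989), 1--5.
\bibitem[Ke]{Ke} B.~Keller, {\em Deriving DG categories}, Ann. Sci. \'Ecole Norm.
Sup. (4) {\bf 27} (1994), 63--102.
\bibitem[LPWZ]{LPWZ} D.-M.~Lu, J.~H.~Palmieri, Q.-S.~Wu, J.~J.~Zhang, {\em Koszul
equivalences in $A_\infty$-algebras}, New York J. Math. {\bf 14} (2008), 325--378.
\bibitem[Ma]{Ma} D.~Madsen, {\em On a common generalization of Koszul duality and
tilting equivalence}, Adv. Math. {\bf 227} (2011), 2327--2348.
\bibitem[MVS]{MVS} R.~Mart\'{\i}nez-Villa, \O.~Solberg, {\em Graded and Koszul
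categories}, Appl. Categ. Structures {\bf 18} (2010), 615--652.
\bibitem[MOS]{MOS} V.~Mazorchuk, S.~Ovsienko, C.~Stroppel, {\em Quadratic duals,
Koszul dual functors, and applications}, Trans. Amer. Math. Soc. {\bf 361}
(2009), 1129--1172; arXiv:math/0603475.
\bibitem[PP]{PP} A.~Polishchuk, L.~Positselski, {\em Quadratic algebras},
University Lecture Series {\bf 37}, Amer. Math. Soc., 2005.
\bibitem[Po1]{Po1} L.~Positselski, {\em Two kinds of derived categories, Koszul
duality, and comodule-contramodule correspondence}, Mem. Amer. Math. Soc.
{\bf 212} (2011), no.~996.
\bibitem[Po2]{Po2} L.~Positselski, {\em Relative nonhomogeneous Koszul duality},
arXiv:1911.07402.
\bibitem[Pr]{Pr} S.~Priddy, {\em Koszul resolutions}, Trans. Amer. Math. Soc.
{\bf 152} (1970), 39--60.
\end{thebibliography}

\end{document}
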